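\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}

\title{A Self-Calibrating Approach for Measurement-Optimal\\ Compressive Sensing with Quantum Annealers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the need to calibrate the penalty parameter in quantum annealing based binary compressive sensing. Instead of voting over several quadratic unconstrained binary optimization (QUBO) problems, we build one QUBO whose penalty is a closed-form function of the data and uses neither the sparsity $k$ nor the noise variance $\sigma^2$. For Gaussian measurement matrices, we prove that its unique ground state is the original signal, with probability tending to one, once the number of measurements exceeds
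\[
\max\Big\{\frac{2\log\binom Nk}{\log(1+k/\sigma^2)},\ 2\sigma^2\big(\sqrt{\log N}+\sqrt{\log k}\big)^2\Big\}
\]
by any prescribed factor larger than one, where $N$ is the signal length. Below this number every decoder fails under Gaussian noise, even if it knows $k$ and $\sigma$. This determines the exact recovery threshold for all $1\le k\le N/2$ and all noise levels. We also show that single-bit descent corrects low-lying excited states, and that every fixed ensemble of penalties fails on some instance with 30\% more measurements than the threshold.
\end{abstract}

\section{Introduction}

Compressive sensing reconstructs a sparse signal from a small number of linear measurements \cite{crt,donoho}. In applications such as binary imaging and the detection of active users in a wireless network, each entry of the signal only records presence or absence. The resulting problem, binary compressive sensing (BCS), is to recover $\x\in\{0,1\}^N$ with $\|\x\|_0=k$ from
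\[
\y=A\x+\w ,
\]
where $A\in\mathbb R^{m\times N}$ is the measurement matrix and the noise $\w$ has power $\sigma^2$ per measurement.

Quantum annealers can address BCS by minimizing
\begin{equation}\label{eq:E}
E_\lambda(\z)=\|\y-A\z\|_2^2+\lambda\|\z\|_0,\qquad \z\in\{0,1\}^N,
\end{equation}
but the outcome depends strongly on the penalty parameter $\lambda$ \cite{amhf,ahf,wezeman}. Ayanzadeh, Halem and Finin \cite{ahf} took a majority vote over several penalties and observed, for $N=60$, that the vote is less sensitive to calibration. Later studies proposed grid search \cite{wezeman}, benchmarked annealers against classical solvers \cite{hahn}, and trained a random forest to predict $\lambda$ for noiseless measurements with known sparsity \cite{huang}. These findings are empirical and come with no recovery guarantee.

The benchmark for any such method is the least number of measurements with which exact recovery is possible. For Gaussian matrices, its leading constant is known in particular regimes. The capacity bound $2\log\binom Nk/\log(1+k/\sigma^2)$ is sharp for fixed $k$ and $\sigma$ \cite{jkr}, for several further scalings \cite{sc}, and for user identification at a fixed noise level \cite{ccg}. It also governs approximate recovery at high signal-to-noise ratio \cite{gz,rxz}. The decoders in these works are given the sparsity or its mean. The quantity $2\sigma^2(\sqrt{\log N}+\sqrt{\log k})^2$ comes from the Gaussian sequence model, and it carries over to regression when $m$ is much larger than $k\log(N/k)$ \cite{gjwy,bnst,ndaoud}. The two quantities compete when $k$ is a power of $N$ and $k/\sigma^2$ is constant. For that regime, the general bounds we know match only up to constant factors \cite{rad,sc,ms}. When $k$ and $\sigma$ are unknown, the guarantee of \cite{nt}, which covers real signals and runs in polynomial time, requires on the order of $k\log(N/k)+\sigma^2\log N$ measurements.

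In this study, we give an explicit penalty for which a single instance of \eqref{eq:E} recovers $\x$ with the asymptotically optimal number of measurements, including the leading constant, without knowledge of $k$ or $\sigma$. To our knowledge, both the threshold over the whole range of $(k,\sigma)$ and its attainment without these parameters are new, for any type of decoder.

\section{Quantum Annealing based BCS}

Quantum annealing (QA) \cite{kn} searches for low-energy states of a QUBO form $\sum_{i\le j}Q_{ij}z_iz_j$, whose coefficients make up one quantum machine instruction (QMI). Let $A_j$ be the $j$th column of $A$. As shown in \cite{amhf}, the coefficients
\begin{equation}\label{eq:Q}
Q_{ii}=\lambda+\|A_i\|_2^2-2A_i^\top\y,\qquad Q_{ij}=2A_i^\top A_j\quad(i<j)
\end{equation}
represent \eqref{eq:E} up to an additive constant. The ensemble method \cite{ahf} executes one QMI for each penalty in a list $\Lambda$ and outputs the bitwise majority of the recoveries.

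A physical annealer may return an excited state, so its samples are usually post-processed \cite{dorband,ahf}. We consider \emph{single-bit descent}: while some flip of one bit strictly lowers the energy, perform any such flip.

Throughout, $A$ has independent $\mathcal N(0,1)$ entries, $1\le k\le N/2$, $S$ is the support of $\x$, logarithms are natural, and $\|\cdot\|$ is the Euclidean norm. For $1\le t<N$, let
\[
\ell(t)=\log\frac Nt+\frac{N-t}{t}\log\frac{N}{N-t},\qquad
\Gamma(t)=\big(\sqrt{\log N}+\sqrt{\log t}\big)^2,
\]
and write $\ell=\ell(k)$ and $\Gamma=\Gamma(k)$. The product $t\ell(t)$ is $N$ times the binary entropy of $t/N$, so it increases for $t\le N/2$, while $\ell(t)$ decreases. We use the standard bounds
\[
0\le \ell(t)-\log\frac Nt\le1,\qquad \ell\ge1,\qquad \frac{e^{t\ell(t)}}{\sqrt{8t}}\le\binom Nt\le e^{t\ell(t)},
\]
the last for integer $t$. In particular, $\log\binom Nk\sim k\ell$ as $N\to\infty$. Define
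\begin{equation}\label{eq:mstar}
m_1=\frac{2k\ell}{\log(1+k/\sigma^2)},\qquad m_2=2\sigma^2\Gamma,\qquad m^*=\max\{m_1,m_2\},
\end{equation}
with $m^*=0$ when $\sigma=0$.

\section{Self-Calibrating QA-based BCS}

If $k$ and $\sigma$ were known, the usual Bayesian calibration of an $\ell_0$ penalty (cf.\ \cite{gf}) would suggest $\lambda\approx2\sigma^2\ell$ for sparse signals. However, the energy of $\y$ reveals only the sum $P=k+\sigma^2$. Our idea is to tune the penalty for the \emph{noisiest split of $P$ that is still recoverable}. We will prove that this choice also serves every less noisy split.

Fix a margin $\eps\in(0,1]$, which sets how close to $m^*$ the guarantee reaches and does not depend on the instance. Let $\bar m=m/(1+\eps)$ and compute
\[
\hat P=\frac{\|\y\|^2}{m},\qquad n=\#\{j:A_j^\top\y\ge m\},\qquad
\hat k=\max\big\{1,\min\{\hat P,\,2n,\,N/2\}\big\}.
\]
The rough estimate $\hat k$ enters only through $\hat\ell=\ell(\hat k)$ and $\hat\Gamma=\Gamma(\hat k)$. In view of \eqref{eq:mstar}, we regard a noise level $v<\hat P$ as recoverable from $\bar m$ measurements if
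\[
\frac{2(\hat P-v)\hat\ell}{\log(\hat P/v)}\le\bar m\qquad\text{and}\qquad 2v\hat\Gamma\le\bar m .
\]
Our penalty is $2v\hat\ell$ at the supremum of these $v$. To write it explicitly, let $\psi(g)$ be the unique solution in $(0,1]$ of $\psi e^{-\psi}=ge^{-g}$. In terms of the Lambert function, $\psi(g)=-W_0(-ge^{-g})$. Then
\begin{equation}\label{eq:lambda}
\boxed{\ \hat\lambda=\bar m\,\min\Big\{\psi(g),\ \frac{\hat\ell}{\hat\Gamma}\Big\},\qquad g=\frac{2\hat P\hat\ell}{\bar m}.\ }
\end{equation}
The method computes $\hat\lambda$ in $O(mN)$ operations, executes the single QMI \eqref{eq:Q} with $\lambda=\hat\lambda$, and applies single-bit descent to the best sample. It uses the same $N$ logical qubits and the same couplers as one member of the ensemble in \cite{ahf}.

\section{Theoretical Results}

Let $G=2k\ell/m$, which is asymptotically twice the entropy of the signal per measurement.

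\begin{theorem}[Recovery]\label{thm:main}
For every $\eps\in(0,1]$ there is $c>0$ with the following property. Fix $\x$ and $\w$, put $\sigma^2=\|\w\|^2/m$, and suppose $m\ge(1+\eps)^2m^*$. With probability tending to one as $\min\{m,N\}\to\infty$, uniformly in $\x$ and $\w$:
\begin{itemize}
\item[(a)] $E_{\hat\lambda}(\z)-E_{\hat\lambda}(\x)\ge c\hat\lambda\|\z-\x\|_0$ for all $\z\in\{0,1\}^N$, so $\x$ is the unique ground state;
\item[(b)] single-bit descent ends at $\x$ from every $\z$ with $E_{\hat\lambda}(\z)\le\big(1+c/(1+G)^2\big)E_{\hat\lambda}(\x)$.
\end{itemize}
\end{theorem}

By (a), the ground state is unchanged if each $Q_{ii}$ is perturbed by less than $c\hat\lambda$. By conditioning on $\w$, the theorem covers any noise independent of $A$, a robustness familiar from nearest-neighbor decoding \cite{lapidoth}. For $\w\sim\mathcal N(0,\sigma^2I)$, the condition $m\ge(1+\eps)^3m^*$ suffices. Indeed, $\|\w\|^2/(m\sigma^2)\to1$ in probability, $m^*$ increases with $\sigma^2$, and multiplying $\sigma^2$ by $t\ge1$ multiplies $m^*$ by at most $t$.

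\begin{theorem}[Optimality]\label{thm:converse}
Fix $\eps\in(0,1)$. Let $\x$ be uniform among the $k$-sparse binary vectors and let $\w\sim\mathcal N(0,\sigma^2I)$, with $A,\x,\w$ independent. If $m\le(1-\eps)m^*$, then every decoder, even one that knows $k$ and $\sigma$, outputs $\x$ with probability tending to zero as $N\to\infty$.
\end{theorem}

\begin{theorem}[Fixed ensembles are suboptimal]\label{thm:ensemble}
Let $m=\lfloor N/2\rfloor$, and let $\Lambda$ be any list of an odd number of nonnegative penalties, depending on $N$ but not on the data. For all large $N$ there are $\x$ and $\w$ with $m\ge1.3\,m^*$, where $\sigma^2=\|\w\|^2/m$, such that the bitwise majority of the exact ground states differs from $\x$ with probability $1-o(1)$.
\end{theorem}

Theorem~\ref{thm:main} with $\eps=0.1$ recovers the instances of Theorem~\ref{thm:ensemble} with one QMI.

\subsection{Uniform bounds on the energy landscape}

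For a state $\z\ne\x$, let $D=\{i\in S:z_i=0\}$ and $B=\{j\notin S:z_j=1\}$. Write
\[
a=|D|,\qquad b=|B|,\qquad d=a+b,\qquad \uu=\x-\z,\qquad R(\z)=\|\w+A\uu\|^2 .
\]
We measure the complexity of the error pattern by
\[
T=T(\z)=\frac2m\Big(\log\Big[\binom ka\binom{N-k}{b}(a+1)^2(b+1)^2\Big]+\sqrt m\Big).
\]

\begin{lemma}\label{lem:uniform}
Fix $\x$ and $\w$, and put $\sigma^2=\|\w\|^2/m$. With probability tending to one as $m\to\infty$, all $\z\neq\x$ satisfy
\begin{align}
\|A\uu\|^2&\ge md\,(1-\sqrt{2T}),\label{eq:u1}\\
\textstyle\sum_{j\in D\cup B}\|A_j\|^2&\le md\,(1+\sqrt{2T}+T),\label{eq:u2}\\
R(\z)&\ge md\,e^{-1-T},\label{eq:u3}
\end{align}
and, if $k=o(m)$, also
\begin{equation}\label{eq:u4}
R(\z)\ge(1-o(1))\,m(\sigma^2+a)\,e^{-Tm/(m-1)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_{\z}e^{-mT/2}\le(\pi^2/6)^2e^{-\sqrt m}$, so failure probabilities of $e^{-mT/2}$ per state suffice.

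A $\chi^2_\nu$ variable falls below $\nu-2\sqrt{\nu t}$ with probability at most $e^{-t}$, and the same bound holds for exceeding $\nu+2\sqrt{\nu t}+2t$ \cite{lm}. Since $\|A\uu\|^2/d\sim\chi^2_m$ and the sum in \eqref{eq:u2} is $\chi^2_{md}$, taking $t=mT/2$ gives \eqref{eq:u1} and \eqref{eq:u2}. The variable $R(\z)/d$ is noncentral chi-square, hence stochastically at least $\chi^2_m$. The Chernoff bound $\Pr(\chi^2_m\le mt)\le(et)^{m/2}$ gives \eqref{eq:u3}.

For \eqref{eq:u4} we use an angle bound in the manner of Shannon \cite{shannon}. Let $\w_D=\w+\sum_{i\in D}A_i$ and $t=k+\sqrt m=o(m)$. By the Gaussian and chi-square tail bounds, except with probability $2^{k+1}e^{-t}$, every $D\subseteq S$ satisfies
\[
\|\w_D\|^2\ge m\sigma^2-2\sqrt{2tam\sigma^2}+a(m-2\sqrt{mt})\ge(1-o(1))\,m(\sigma^2+a).
\]
This settles $b=0$. For $b\ge1$ we have $R(\z)\ge\|\w_D\|^2\sin^2\theta$, where $\theta$ is the angle between $\w_D$ and the independent isotropic vector $\sum_{j\in B}A_j$. The law of $\sin^2\theta$ is $\mathrm{Beta}(\frac{m-1}2,\frac12)$. It stochastically dominates $\mathrm{Beta}(\frac{m-1}2,1)$, because the ratio of the densities is increasing. Hence $\Pr(\sin^2\theta\le e^{-Tm/(m-1)})\le e^{-mT/2}$.
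\end{proof}

\subsection{Properties of the penalty}

To prove Theorem~\ref{thm:main}, it is enough to show that every sequence of admissible instances with $\min\{m,N\}\to\infty$ has a subsequence along which the failure probability vanishes, with $c$ depending only on $\eps$. In this subsection and the next, we therefore assume the hypotheses of Theorem~\ref{thm:main}, and that $k$, $k/N$, $k/m$, $k/\sigma^2$ and $G$ all have limits in $[0,\infty]$. The symbols $O_p$ and $o_p$ denote orders in probability.

\begin{lemma}\label{lem:est}
The ratios $\hat P/P$, $\hat\ell/\ell$ and $\hat\Gamma/\Gamma$ tend to one in probability.
\end{lemma}

\begin{proof}
Since $\y\sim\mathcal N(\w,kI)$, the variable $\|\y\|^2$ has mean $mP$ and variance at most $4mP^2$. This proves the first claim.

Split $n=n_1+n_0$, where $n_1$ counts indices in $S$. Given $A\x$, the variables $A_j^\top\y$, $j\in S$, are jointly distributed as
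\[
(A\x)^\top\y/k+\|\y\|(Z_j-\bar Z),
\]
where the $Z_j$ are independent standard normals with average $\bar Z$. The first term has mean $m$ and variance $2m+m\sigma^2/k\le2mP/k$. So $n_1$ counts the $Z_j$ above a common threshold of size $O_p(k^{-1/2})$. If $k\to\infty$, it follows that $2n_1/k\to1$ in probability and $\hat k\ge(1-o_p(1))k$. If $k$ is bounded, we use $\hat k\ge1$ instead.

For an upper bound, let $s=\lim k/\sigma^2$. If $s=\infty$, then $\hat k\le\max\{1,\hat P\}\le(1+o_p(1))k$. Suppose $s<\infty$. The columns outside $S$ are independent of $\y$, so $\mathbb E[n_0\mid\y]\le Ne^{-m/(2\hat P)}$. Since $m\ge2(1+\eps)^2\sigma^2\log N$, this gives $n_0=O_p(N^{s/(1+s)})$. Thus $\hat k=O_p(k)$, by the term $2n$ if $s=0$ and by the term $\hat P$ if $s>0$. If moreover $k\asymp N$, then $2n=(1+o_p(1))k$.

In all cases $\log(\hat k/k)=O_p(1)$, which proves the claim for $\hat\Gamma$. It also proves the claim for $\hat\ell$ when $k=o(N)$, because then $\ell\to\infty$. When $k\asymp N$, we have shown $\hat k/k\to1$, and the claim follows by continuity.
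\end{proof}

From now on, we work on an event of probability $1-o(1)$ on which Lemma~\ref{lem:uniform} holds and the three ratios are $1+o(1)$. All $o(\cdot)$ terms are uniform in $\z$, and inequalities are asserted for large $m$ and $N$. Write
\[
\lambda=\hat\lambda,\qquad v=\frac{\lambda}{2\hat\ell},\qquad p=\frac{\lambda}{\bar m}=\frac{gv}{\hat P}.
\]
Note that $0<p\le\psi(g)\le\min\{1,g\}$.

\begin{lemma}\label{lem:pen}
(i) $v\ge\sigma^2\hat P/P$. \quad (ii) $\log U\ge p(U-1)$ for $1\le U\le\hat P/v$.
\end{lemma}

\begin{proof}
(i) Assume $\sigma>0$ and let $p_0=g\sigma^2/P<g$. We must show $p_0\le p$. From $\bar m\ge(1+\eps)m_1$,
\[
\log\frac g{p_0}=\log\Big(1+\frac k{\sigma^2}\Big)\ge(1+\eps)\frac{2k\ell}{\bar m}>\frac{gk}{P}=g-p_0 .
\]
So $p_0e^{-p_0}<ge^{-g}$. As $te^{-t}\ge ge^{-g}$ on $[\psi(g),g]$, we get $p_0<\psi(g)$. From $\bar m\ge(1+\eps)m_2$, we also get $p_0=(1+o(1))2\sigma^2\hat\ell/\bar m\le\hat\ell/\hat\Gamma$.

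(ii) Since $p\le\psi(g)\le1$, we have $pe^{-p}\le ge^{-g}$. This is the claim at $U=g/p=\hat P/v$. The claim also holds at $U=1$, and concavity of the logarithm gives it in between.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\alpha=(1-(1+\eps)^{-1/2})^2$ and $\eta=\alpha^2/32$. Call $\z\ne\x$ \emph{near} if $T\le\eta$, and \emph{far} otherwise. The excess energy $\Delta=E_\lambda(\z)-E_\lambda(\x)$ has the two forms
\begin{align}
\Delta&=R(\z)-m\sigma^2+\lambda(b-a)\label{eq:d1}\\
&=\|A\uu\|^2+\sum_{i\in D}(2A_i^\top\w-\lambda)+\sum_{j\in B}(\lambda-2A_j^\top\w).\label{eq:d2}
\end{align}

\paragraph{Near states.}
Put $\omega=\log(N/k)/\Gamma\in[0,1]$, so that
\[
1+\omega=2\sqrt{(\log N)/\Gamma},\qquad 1-\omega=2\sqrt{(\log k)/\Gamma}.
\]
Put $r=(2v\hat\Gamma/m)^{1/2}$. By \eqref{eq:lambda} and Lemma~\ref{lem:pen}(i),
\[
r^2\le\frac1{1+\eps},\qquad \frac\lambda m=r^2\omega+o(1),\qquad \frac{2\sigma^2\Gamma}{m}\le r^2+o(1).
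\]
Each $A_j^\top\w$ is $\mathcal N(0,m\sigma^2)$. The largest of at most $t$ standard normals exceeds $\sqrt{2\log t}+(\log N)^{1/4}$ with probability at most $e^{-\sqrt{\log N}/2}$. So, with probability $1-o(1)$,
\[
\max_{j\notin S}\frac{2A_j^\top\w}{m}\le r(1+\omega)+o(1),\qquad
\min_{i\in S}\frac{2A_i^\top\w}{m}\ge-r(1-\omega)-o(1).
\]
The two quantities
\[
1-r(1+\omega)+r^2\omega=(1-r)(1-r\omega),\qquad 1-r(1-\omega)-r^2\omega=(1-r)(1+r\omega)
\]
are both at least $(1-r)^2\ge\alpha$. Since $\sqrt{2\eta}=\alpha/4$, \eqref{eq:u1} and \eqref{eq:d2} show that every near state satisfies
\begin{equation}\label{eq:near}
\Delta\ge\big(3\alpha/4-o(1)\big)md\ge\alpha\lambda d/2 .
\end{equation}

Correcting a wrong bit $j\in D\cup B$ changes the energy by $\|A_j\|^2-2u_jA_j^\top(\w+A\uu)+\lambda u_j$. By \eqref{eq:u1}, \eqref{eq:u2} and \eqref{eq:near}, the sum of these $d$ changes is
\begin{equation}\label{eq:flip}
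\sum_{j\in D\cup B}\|A_j\|^2-\|A\uu\|^2-\Delta\le md\Big(\frac\alpha2+\eta-\frac{3\alpha}4+o(1)\Big)<0 .
\end{equation}
Thus every near state has a flip that lowers its energy.

\paragraph{Far states.}
We first bound their distance from $\x$. The logarithm in $T$ is at most $d(\log(N/d)+3)$. With $\delta=d/k$, and using $\ell\ge1$, a far state therefore has
\[
\eta/2\le G\delta\big(4+\max\{0,\log(1/\delta)\}\big)\le4G\max\{\delta,\sqrt\delta\}.
\]
Consequently,
\begin{equation}\label{eq:dist}
\frac{Gd}{k}\ge\frac{\eta^2}{64(1+G)} .
\end{equation}
We now distinguish three cases.

\emph{Case 1: $k=o(m)$.} If $k\asymp N$, then $T=o(1)$ for all states and none is far. So let $k=o(N)$, which gives $\ell\to\infty$. We have
\[
T\le o(1)+\frac{2b}{m}\Big(\log\frac Nb+3\Big),
\]
where the last term is zero for $b=0$. That term increases with $b$ and is $O(k/m)$ at $b=k/\ell$. A far state must therefore have $b>k/\ell$, and then $\log(N/b)+3\le(1+o(1))\ell$. Define
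\[
\xi=\frac{2b\hat\ell}{m},\qquad \zeta=\frac{2a\hat\ell}{m},\qquad
U_0=\frac{\hat P}{P}\cdot\frac{\sigma^2}{v},\qquad U=\frac{\hat P}{P}\cdot\frac{\sigma^2+a}{v}.
\]
Then $\eta<T\le o(1)+(1+o(1))\xi$, so $\xi\ge\eta-o(1)$ and every $o(1)$ term is also $o(\xi)$. Moreover, $U_0\le U\le\hat P/v$, and $U_0\le1$ by Lemma~\ref{lem:pen}(i). By \eqref{eq:u4}, $R(\z)\ge mvUe^{-\xi'}$ for some $\xi'=(1+o(1))\xi\ge\eta/2$. Substituting in \eqref{eq:d1},
\begin{equation}\label{eq:F}
\frac{\Delta}{mv}\ge F-\zeta-o(\xi),\qquad\text{where } F=Ue^{-\xi'}+\xi'-U_0 .
\end{equation}

We bound $F$ in two ways. If $U\le1$, then $F\ge U-U_0$. If $U>1$, then $e^t\ge1+t$ and Lemma~\ref{lem:pen}(ii) give $F\ge1+\log U-U_0\ge1-U_0+p(U-1)$. Since $p\le1$, in either case
\begin{equation}\label{eq:F1}
F\ge p(U-U_0)=(1+\eps+o(1))\,\zeta .
\end{equation}
Next, $(e^{-t}-1+t)/t$ is increasing and is at least $t/3$ on $(0,1]$. As $U\ge U_0$ and $U_0\le1$,
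\begin{equation}\label{eq:F2}
F\ge e^{-\xi'}-1+\xi'\ge\eta\xi'/6 .
\end{equation}
Insert \eqref{eq:F1} and \eqref{eq:F2} into \eqref{eq:F}, and add the results with weights $2/\eps$ and $1$:
\[
\Big(1+\frac2\eps\Big)\frac{\Delta}{mv}\ge\zeta+\frac{\eta\xi}{6}-o(\xi+\zeta).
\]
Since $mv(\xi+\zeta)=\lambda d$, we conclude that $\Delta\ge\eps\eta\lambda d/20$.

In the two remaining cases $m=O(k)$, so that $\sigma^2\le m/(2\log N)=o(k)$.

\emph{Case 2: $m=O(k)$ and $G$ is bounded.} Here $\ell$ is bounded and $k\asymp m\asymp N$. So $T=O(1)$, and by \eqref{eq:u3} the ratio $R(\z)/(md)$ is bounded away from zero. On the other hand, $\lambda/m\le\hat\ell/\hat\Gamma\to0$, and $\sigma^2=o(d)$ by \eqref{eq:dist}. Thus $\lambda d$ and $m\sigma^2$ are both $o(R(\z))$, and \eqref{eq:d1} gives $\Delta\ge\lambda d$.

\emph{Case 3: $m=O(k)$ and $G\to\infty$.} Suppose first that $b-a\ge\eps k/4$. Then $d\le9(b-a)/\eps$. By Lemma~\ref{lem:pen}(i), $m\sigma^2\le(1+o(1))\lambda k/G=o(\lambda k)$. Hence
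\[
\Delta\ge\lambda(b-a)-m\sigma^2\ge\eps\lambda d/10 .
\]
Otherwise $\|\z\|_0<(1+\eps/4)k$, and
\[
\binom ka\binom{N-k}{b}\le\binom{N}{\|\z\|_0}\le e^{(1+\eps/4)k\ell},\qquad \log\big[(a+1)(b+1)\big]=o(k\ell).
\]
So $1+T\le(1+\eps/2)G$, and \eqref{eq:u3} gives $R(\z)\ge md\,e^{-(1+\eps/2)G}$. Since $\sigma^2=o(k)$, we have $g=(1+\eps+o(1))G$. From \eqref{eq:lambda}, and from $m\ge(1+\eps)^2m_1$ together with \eqref{eq:dist},
\[
\frac\lambda m\le\psi(g)\le ge^{1-g},\qquad \frac{\sigma^2}{d}\le\frac{O(G^2)}{e^{(1+\eps)^2G}-1}.
\]
Both bounds are $o(e^{-(1+\eps/2)G})$. Again $\lambda d$ and $m\sigma^2$ are $o(R(\z))$, and $\Delta\ge\lambda d$.

\paragraph{Conclusion.}
The three cases and \eqref{eq:near} prove (a) with the constant $c_0=\eps\eta/20$. For (b), Lemma~\ref{lem:pen}(i) gives
\[
E_\lambda(\x)=m\sigma^2+\lambda k\le(1+o(1))\,mv(1+G).
\]
A far state has $\Delta\ge c_0\lambda d=(1+o(1))\,c_0mv\,Gd/k$. By \eqref{eq:dist}, this exceeds $cE_\lambda(\x)/(1+G)^2$ for $c=c_0\eta^2/65\le c_0$. A descent started as in (b) therefore never visits a far state. By \eqref{eq:flip} it cannot stop at a near state, so it stops at $\x$. \qed

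\subsection{Proof of Theorem~\ref{thm:converse}}

Write $s=k/\sigma^2$. By passing to subsequences, we may treat two cases separately.

Suppose first that $m\le(1-\eps/2)m_1$. This is the standard strong converse (see, e.g., \cite{sc}), which we include for completeness. Let $f(\y\mid A,\x)$ be the likelihood, let $q$ be the density of $\mathcal N(0,PI)$, and let
\[
\imath=\log\frac{f(\y\mid A,\x)}{q(\y)}=\frac m2\log(1+s)+\frac{\|\y\|^2}{2P}-\frac{\|\w\|^2}{2\sigma^2}.
\]
Its mean is at most $(1-\eps/2)k\ell$, and its variance is $ms/(1+s)\le m\log(1+s)\le2k\ell$. For each $A$ the decoding regions are disjoint, so the success probability is at most $\Pr(\imath>\gamma)+e^\gamma/\binom Nk$ for every $\gamma$. With $\gamma=(1-\eps/4)k\ell$, the first term vanishes by Chebyshev's inequality, and the second because $\log\binom Nk\sim k\ell\to\infty$.

Otherwise $m^*=m_2\ge(1+\eps/2)m_1$, that is,
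\[
\frac{\Gamma}{\ell}\ge\Big(1+\frac\eps2\Big)\frac{s}{\log(1+s)}\ge\Big(1+\frac\eps2\Big)\max\{1,\sqrt s\}.
\]
This forces $\log k/\log N$ to be bounded away from zero, and it gives $s\le16\log^2N$. Hence $k\to\infty$ and $\sigma\to\infty$. A decoder may discard measurements, so we can assume $m=\lfloor(1-\eps)m_2\rfloor$.

Given $\x$ and $\w$, the variables $Z_j=A_j^\top\w/\|\w\|$ are independent standard normals. Choose $i\in S$ with the smallest $Z_i$ and $j\notin S$ with the largest $Z_j$. Then $V=Z_j-Z_i=(1+o_p(1))\sqrt{2\Gamma}$, and $V^2=o_p(m)$ because $\sigma\to\infty$. The components of the columns orthogonal to $\w$ are independent of this choice. So exchanging $i$ for $j$ changes the squared residual by
\[
2\chi^2_{m-1}+V^2-2\|\w\|V=2m\big(1-(1-\eps)^{-1/2}+o_p(1)\big).
\]
This is negative with probability $1-o(1)$, and then the maximum-likelihood decoder fails. Under the uniform prior, that decoder has the largest success probability. \qed

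\subsection{Proof of Theorem~\ref{thm:ensemble}}

Fix $\w$ with $\sigma^2=\kappa^2m/(8\log N)$, and consider two instances:
\[
\text{I: } k=1,\ \kappa=\tfrac43;\qquad\qquad \text{II: } k=\lfloor N^{4/9}\rfloor,\ \kappa=\tfrac{21}{20}.
\]
By \eqref{eq:mstar}, $m^*/m$ tends to $4/9$ in I and to $49/64$ in II, so eventually $m\ge1.3\,m^*$ in both. The variables $\beta_j=2A_j^\top\w/m$ are independent $\mathcal N(0,\kappa^2/(2\log N))$. With probability $1-o(1)$, Lemma~\ref{lem:uniform} and the following statements hold.
\begin{itemize}
\item $\max_j|\beta_j|\le2$ and $\max_{j\notin S}\beta_j=\kappa+o(1)$. In II, also $\min_{i\in S}\beta_i=-0.7+o(1)$.
\item At most $N^{0.45}$ indices have $\beta_j>0.99$, since each does so with probability at most $N^{-0.551}$.
\item $\|A_j\|^2=(1+o(1))m$ and $|A_i^\top A_j|=O(\sqrt{m\log N})$ for all $i\ne j$.
\end{itemize}

Let $\z\ne\x$ be a ground state for any $\lambda\ge0$. We claim that $d=O(N^{0.45})$, uniformly in $\lambda$. If $b\le a$, then $d\le2k$. Otherwise \eqref{eq:d1} gives $R(\z)\le m\sigma^2$. Since $T=O(1)$, \eqref{eq:u3} yields $d=O(\sigma^2)=o(N)$, and hence $T=o(1)$. Now \eqref{eq:u1} gives
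\[
0\ge\frac{R(\z)-m\sigma^2}{m}\ge0.995\,d+\sum_{i\in D}\beta_i-\sum_{j\in B}\beta_j\ge0.005\,b-2k-2N^{0.45},
\]
which proves the claim.

Consequently, if a ground state has $z_j=x_j$, then $|A_j^\top A\uu|=O(N^{0.45}\sqrt{m\log N})=o(m)$. Flipping this bit changes the energy by
\[
m(1-\beta_j+o(1))+\lambda\quad\text{if } j\notin S,\qquad\qquad m(1+\beta_j+o(1))-\lambda\quad\text{if } j\in S,
\]
and this change must be nonnegative. In I, all ground states with $\lambda\le0.32\,m$ are therefore wrong at the index $j\notin S$ that maximizes $\beta_j$. In II, all ground states with $\lambda>0.32\,m$ are wrong at the index $i\in S$ that minimizes $\beta_i$. One of these two ranges contains a majority of $\Lambda$, and the vote fails on the corresponding instance. \qed

\section{Discussion}

QA-based BCS depends on a penalty parameter whose appropriate value varies with the unknown sparsity and noise level. The ensemble approach \cite{ahf} reduced this dependence empirically, at the cost of several QMIs. In this study, we showed that one QMI with the penalty \eqref{eq:lambda} has the correct ground state down to the threshold $m^*$, that no decoder can go below $m^*$ under Gaussian noise, and that no fixed ensemble reaches it on all instances.

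Two examples show the gain over earlier guarantees. For $k=N^\theta$ with $0<\theta<1$ and constant $s=k/\sigma^2$, the threshold is
\[
m^*\sim2k\log N\cdot\max\Big\{\frac{1-\theta}{\log(1+s)},\ \frac{(1+\sqrt\theta)^2}{s}\Big\},
\]
which supplies the leading constant in the regime where the two obstructions compete. For $k=\sqrt N$ and $\sigma=1$ we have $m^*\sim2k$, which is smaller by a factor of order $\log N$ than the requirement of the adaptive polynomial-time method in \cite{nt}.

Our results describe the energy landscape and do not bound the time an annealer needs to reach the states in Theorem~\ref{thm:main}(b). For square systems with dense binary signals, a linear estimate followed by single-bit descent attains the recovery threshold in polynomial time \cite{papa}. For very sparse signals with $m$ well below $k\log N$, there is evidence that the search is hard \cite{gz}. The guarantees are asymptotic and assume a Gaussian matrix, the constant $c$ is small and not optimized, and we report no experiments. Finally, $\hat\lambda/m$ is exponentially small in $G$ when $G$ is large, so extreme compression calls for correspondingly precise coefficients.

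\begin{thebibliography}{99}\small
\bibitem{crt} E. Cand\`es, J. Romberg and T. Tao, ``Robust uncertainty principles: Exact signal reconstruction from highly incomplete frequency information,'' \emph{IEEE Trans. Inf. Theory}, 2006.
\bibitem{donoho} D. Donoho, ``Compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, 2006.
\bibitem{amhf} R. Ayanzadeh, S. Mousavi, M. Halem and T. Finin, ``Quantum annealing based binary compressive sensing with matrix uncertainty,'' arXiv:1901.00088, 2019.
\bibitem{ahf} R. Ayanzadeh, M. Halem and T. Finin, ``An ensemble approach for compressive sensing with quantum annealers,'' arXiv:2006.04682, 2020.
\bibitem{wezeman} R. Wezeman, I. Chiscop, L. Anitori and W. van Rossum, ``Quantum-classical solution methods for binary compressive sensing problems,'' \emph{Proc. ICCS}, 2022.
\bibitem{hahn} W. Hahn and N. Romero, ``Computational phase transitions in binary compressed sensing: Quantum annealing inside the relaxation gap,'' arXiv:2606.00806, 2026.
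\bibitem{huang} X. Huang and M. Ohzeki, ``Phase transition in binary compressed sensing via annealing with adaptive regularization,'' arXiv:2609.16712, 2026.
\bibitem{jkr} Y. Jin, Y.-H. Kim and B. Rao, ``Support recovery of sparse signals,'' arXiv:1003.0888, 2010.
\bibitem{sc} J. Scarlett and V. Cevher, ``Limits on support recovery with probabilistic models: An information-theoretic framework,'' \emph{IEEE Trans. Inf. Theory}, 2017.
\bibitem{ccg} X. Chen, T.-Y. Chen and D. Guo, ``Capacity of Gaussian many-access channels,'' \emph{IEEE Trans. Inf. Theory}, 2017.
\bibitem{gz} D. Gamarnik and I. Zadik, ``High dimensional regression with binary coefficients. Estimating squared error and a phase transition,'' \emph{Proc. COLT}, 2017.
\bibitem{rxz} G. Reeves, J. Xu and I. Zadik, ``The all-or-nothing phenomenon in sparse linear regression,'' arXiv:1903.05046, 2019.
\bibitem{gjwy} C. Genovese, J. Jin, L. Wasserman and Z. Yao, ``A comparison of the lasso and marginal regression,'' \emph{J. Mach. Learn. Res.}, 2012.
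\bibitem{bnst} C. Butucea, M. Ndaoud, N. Stepanova and A. Tsybakov, ``Variable selection with Hamming loss,'' \emph{Ann. Statist.}, 2018.
\bibitem{ndaoud} M. Ndaoud, ``Scaled minimax optimality in high-dimensional linear regression: A non-convex algorithmic regularization approach,'' arXiv:2008.12236, 2020.
\bibitem{rad} K. Rahnama Rad, ``Nearly sharp sufficient conditions on exact sparsity pattern recovery,'' \emph{IEEE Trans. Inf. Theory}, 2011.
\bibitem{ms} A. Mazumdar and N. Sangwan, ``Exact recovery of sparse binary vectors from generalized linear measurements,'' arXiv:2502.16008, 2025.
\bibitem{nt} M. Ndaoud and A. Tsybakov, ``Optimal variable selection and adaptive noisy compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, 2020.
\bibitem{kn} T. Kadowaki and H. Nishimori, ``Quantum annealing in the transverse Ising model,'' \emph{Phys. Rev. E}, 1998.
\bibitem{dorband} J. Dorband, ``A method of finding a lower energy solution to a QUBO/Ising objective function,'' arXiv preprint, 2018.
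\bibitem{gf} E. George and D. Foster, ``Calibration and empirical Bayes variable selection,'' \emph{Biometrika}, 2000.
\bibitem{lapidoth} A. Lapidoth, ``Nearest neighbor decoding for additive non-Gaussian noise channels,'' \emph{IEEE Trans. Inf. Theory}, 1996.
\bibitem{lm} B. Laurent and P. Massart, ``Adaptive estimation of a quadratic functional by model selection,'' \emph{Ann. Statist.}, 2000.
\bibitem{shannon} C. Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, 1959.
\bibitem{papa} D. Papailiopoulos, ``Polynomial-time MIMO detection at the maximum-likelihood threshold,'' arXiv:2609.19405, 2026.
\end{thebibliography}

\end{document}
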